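\documentclass[reprint,aps,prd,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Nonperturbative effect of absorption and emission on the ringdown\\ of a rapidly spinning black hole}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A ringing black hole changes its own mass and spin, and the change feeds back on the gravitational wave signal. For Kerr black holes, this effect has been modeled with a prescribed time-dependent background and calculated at third order in perturbation theory. Here we solve it to all orders in the amplitude near extremality. We take the surface gravity $\kappa$ to zero with the strain proportional to $\kappa$, so that every odd order contributes equally. Matched asymptotic expansions then reduce the vacuum Einstein equations to quadratures. Every odd order is resonant with an overtone, yet all secular terms cancel for arbitrary overtone content, up to a reflection coefficient of $4\times10^{-6}$. The nonlinear ringdown is a convergent sum of linear overtones, with amplitudes that we give explicitly. We obtain the nonlinear waveform of each single mode in closed form. The feedback is controlled by the radiation crossing the mouth of the near-horizon throat, and modes that are entirely absorbed have no effect. We also find the secular terms caused by reflection, to all orders in the amplitude. The lowest of them reproduces a recent third-order result.
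\end{abstract}

\maketitle

\section{Introduction}

Black hole spectroscopy describes the end of a merger as a sum of quasinormal modes of a fixed Kerr spacetime. These modes carry energy and angular momentum, so the background changes while the signal is loud. How well a sum of linear modes survives this change determines how early a ringdown analysis can begin, and what the fitted overtone amplitudes mean.

Sberna et al.~\cite{Sberna} showed that the absorption of one mode excites others, an effect known as absorption-induced mode excitation (AIME). It was later studied with accreting null dust~\cite{Redondo} and with nonlinear simulations~\cite{Zhu}. May, Ma, Ripley, and East~\cite{May} treated a spinning black hole by evolving the Teukolsky equation with a mass and spin that follow the horizon flux. They found overtones, retrograde modes, higher multipoles, and a nonmode component that decays three times as fast as the fundamental mode. Their background is prescribed, and it omits the mass and angular momentum of the radiation outside the horizon.

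Khera and Yang~\cite{KY1,KY2} and Zhang~\cite{Zhang} have since computed cubic couplings of Kerr modes from the full third-order Einstein equations. Zhang showed that odd-order products of modes become resonant with overtones near extremality. For the cubic product of fundamental modes, he showed that the symmetry of the throat removes the resonant term, with a Noether identity keeping the throat's boundary clock at rest. He also found that reflection from the far zone restores a small secular term by driving that clock and rotating the phase of the strain. This is the closest earlier work to ours. Higher perturbative orders have been computed for Schwarzschild black holes~\cite{ChenXie}, and weakly nonlinear interactions near extremality were studied in Refs.~\cite{YZL,Weather}.

In this work, we sum all orders for a near-extremal black hole, with arbitrary overtone content and with incident waves allowed. The clock is then no longer at rest. The idea that a throat backreacts through a time reparametrization and a phase comes from nearly AdS$_2$ gravity~\cite{AP,MSY,EMV,MTV}, and has been applied to late-time dynamics~\cite{Hadar} and to Kerr~\cite{CG,CGSSY,MSTV}. We derive the equations for these two variables directly from four-dimensional conservation laws, with gravitational waves as the source, and solve them exactly. The derivation is a matched asymptotic expansion at leading order in the surface gravity.

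In Sec.~\ref{sec:linear}, we define the limit and collect the linear theory. In Sec.~\ref{sec:methods}, we derive the nonlinear equations. In Sec.~\ref{sec:results}, we solve them and identify the role of absorption. Section~\ref{sec:nonmode} treats the residual secular terms, and Sec.~\ref{sec:discussion} concludes. The appendixes cover linear scattering (Appendix~\ref{app:linear}), fluxes into the black hole (Appendix~\ref{app:flux}), and the effect of reflection (Appendix~\ref{app:refl}).

\section{Linear waves near extremality}
\label{sec:linear}

We use $G=c=1$ and signature $-+++$. The remnant has mass $M$ and surface gravity $\kappa$, and $\lambda\equiv\kappa M\simeq\frac12\sqrt{1-\chi^2}$, where $\chi$ is its dimensionless spin. Boyer-Lindquist coordinates are $(T,r,\theta,\phi)$, and $u$ is retarded time. A bar denotes complex conjugation, and a prime a derivative with respect to the argument.

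\subsection{Scaling limit}

We consider reflection-symmetric spacetimes containing only even azimuthal numbers, so there is no recoil or precession. The radiation is in the $\ell=m=2$ spheroidal harmonic and its mirror image, with frequencies within $O(\kappa)$ of $m/2M$. We keep the symbol $m$ and write
\begin{equation}
\frac rM(h_+-ih_\times)=H(u)S(\theta)e^{im\phi}+\text{mirror},
\end{equation}
with $\int|S|^2d\Omega=1$. Including the mirror, the angular momentum flux is $m^2M|H|^2/16\pi$. Our limit is
\begin{equation}
\lambda\to0,\qquad \kappa u\ \text{and}\ H/\lambda\ \text{fixed}.
\label{eq:limit}
\end{equation}
The ratio $H/\lambda$ need not be small. The initial mass exceeds the extremal value $\sqrt J$, if at all, by $O(\lambda^2M)$.

\subsection{Waves in the throat}

The throat is described by the near-horizon extreme Kerr (NHEK) metric~\cite{BH},
\begin{equation}
\frac{ds^2}{2M^2W}=-R^2dt^2+\frac{dR^2}{R^2}+d\theta^2
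+\frac{\sin^2\theta}{W^2}(d\varphi+Rdt)^2,
\label{eq:nhek}
\end{equation}
where $W=(1+\cos^2\theta)/2$. Its Killing vectors are $\partial_\varphi$ and
\begin{equation}
X_\xi=\Big(\xi+\frac{\xi''}{2R^2}\Big)\partial_t-\xi'R\,\partial_R-\frac{\xi''}{R}\partial_\varphi,
\label{eq:killing}
\end{equation}
with $\xi(t)$ a polynomial of degree at most two. At large $R$, these generate M\"obius transformations of $t$. We measure the size of a tensor by its components in the coframe $(Rdt,\,dR/R,\,d\theta,\,d\varphi+Rdt)$.

At large $R$, a linear metric perturbation has the form~\cite{DRS,AHMR}
\begin{equation}
\gamma^{(1)}\simeq\big[\alpha_+(t)R^{-h}P_++\alpha_-(t)R^{-\bar h}P_-\big]e^{im\varphi}+\text{c.c.},
\label{eq:wave}
\end{equation}
with relative corrections $O(1/R)$. The components of the tensors $P_\pm$ depend only on $\theta$. For $\ell=m=2$~\cite{Yang,Zhang},
\begin{equation}
h=\tfrac12-i\delta,\qquad\delta=2.050929\ldots
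\end{equation}
The term $\alpha_+$ leaves the throat and $\alpha_-$ enters it. We normalize them so that their angular momentum fluxes per unit $t$ are $m|\alpha_\pm|^2$. By Eq.~\eqref{eq:killing},
\begin{equation}
\mathcal L_\xi\alpha_+=\xi\alpha_+'+h\xi'\alpha_+,\quad
\mathcal L_\xi\alpha_-=\xi\alpha_-'+\bar h\xi'\alpha_- .
\label{eq:weights}
\end{equation}

We also allow finitely many \emph{confined} harmonics, which have a real exponent $h>1$ and fall off as $R^{-h}$. Examples are those with $m=0$, for which $h=\ell+1$, and those with $m=2$, $\ell\ge3$. At leading order, they are entirely absorbed.

The retarded response of the throat is (Appendix~\ref{app:linear})
\begin{equation}
\alpha_+(t)=\frac{r_0}{\Gamma(2i\delta)}\int_{-\infty}^t(t-t')^{-2h}\alpha_-(t')\,dt',
\label{eq:kernel}
\end{equation}
where the integral is defined by continuation in $\delta$. The far zone returns a fraction $\rho$ of the outgoing amplitude to the throat. The two constants obey
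\begin{equation}
|r_0|^2=\frac{\cosh\pi(m-\delta)}{\cosh\pi(m+\delta)},\qquad|\rho|=e^{-\pi\delta}|r_0| ,
\label{eq:r0}
\end{equation}
so that $|\rho|\approx3.9\times10^{-6}$.

\section{Methods}
\label{sec:methods}

The throat ends at $R\sim1/\lambda$. A strain of order $\lambda$ therefore corresponds to a throat metric
\begin{equation}
g_{\rm NHEK}+\gamma^{(1)}+\gamma^{(2)}+\cdots,\qquad\gamma^{(k)}=O(\lambda^{k/2}).
\end{equation}
The wave is weak everywhere, and at leading order it obeys the linear equation on NHEK. The nonlinearity lies in the relation between the throat coordinates and those of a distant observer, which changes by order unity during the ringdown.

\subsection{Matching to the far zone}

At order $\lambda$, the far-zone metric is extremal Kerr plus the wave and a slowly varying axisymmetric part. That part solves the stationary linearized equations, since its time derivatives and the quadratic sources are $O(\lambda^2)$. A stationary multipole with $\Psi_0\ne0$ that decays at infinity would have size $\lambda^{-\ell}$ in the throat, and cannot be matched. By Wald's theorem~\cite{Wald}, only changes of mass and angular momentum remain.

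The wave carries these two quantities in the ratio $1/2M$, up to relative $O(\lambda)$. The mass thus stays within $O(\lambda^2M)$ of $\sqrt J$. Through order $\lambda$, the background is therefore extremal Kerr with a slowly varying $J(T)$. We define
\begin{equation}
x=\frac r{\sqrt J}-1,\qquad\varphi=\phi-\int\frac{dT}{2\sqrt J}.
\end{equation}
For $x\ll1$, the metric is Eq.~\eqref{eq:nhek} with $(t,R)$ replaced by $(T/2M,x)$, plus
\begin{equation}
x\,\Xi+O(x^2,\ \lambda x^{-1/2},\ \lambda^2x^{-2}).
\label{eq:overlap}
\end{equation}
Here $x\,\Xi$ is the first correction in the near-horizon expansion of extremal Kerr. The components of $\Xi$ depend only on $\theta$, and we will not need their form. The second error term is the wave. The third bounds the higher far-zone orders, because a term $\lambda^jx^{-k}$ with $k>j$ could not be matched. The term $x\,\Xi$ dominates for $\lambda^{2/3}\ll x\ll1$.

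In this window, we have two coordinate systems of NHEK form. They are related by a finite transformation generated by Eq.~\eqref{eq:killing} with arbitrary $\xi(t)$, which changes the metric only by $O(\xi'''/R^2)$. Up to corrections that vanish at large $R$,
\begin{equation}
x=2M\zeta(t)R,\qquad\zeta\equiv\frac{dt}{dT}=O(\kappa),
\label{eq:zeta}
\end{equation}
and the two azimuths agree. A shift of $x$ by $O(\lambda)$, or a drift of $\varphi$ at a rate $O(\kappa)$, would produce terms of order $\lambda/x$. These are absent from Eq.~\eqref{eq:overlap}. Matching now gives the large-$R$ behavior
\begin{equation}
\gamma^{(2)}=2M\zeta(t)R\,\Xi+o(R).
\label{eq:growth}
\end{equation}

The travel time across the far zone is much shorter than $1/\kappa$, so we may replace $T$ by $u$ in slowly varying functions. Equations~\eqref{eq:wave} and \eqref{eq:zeta} give the far-zone envelopes
\begin{equation}
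B_+=\zeta^h\alpha_+,\qquad B_-=\zeta^{\bar h}\alpha_- .
\end{equation}
Their fluxes per unit $u$ are $m|B_\pm|^2$, and $B_-=\rho B_+$ when there is no incident wave. Up to a constant phase and $O(\rho)$, the strain is
\begin{equation}
H=\sqrt{\frac{16\pi}{mM}}\;\zeta^h\alpha_+\exp\Big(-im\int\frac{du}{2\sqrt J}\Big).
\label{eq:strain}
\end{equation}
It remains to determine $J$ and $\zeta$.

\subsection{Charge balance}

Let $X$ be a Killing vector of NHEK. The second-order Einstein equations imply~\cite{IW,HW}
\begin{equation}
d\big[\mathbf k_X(\gamma^{(2)})+\mathbf q_X(\gamma^{(1)})\big]
=\tfrac12\boldsymbol\omega(\gamma^{(1)},\mathcal L_X\gamma^{(1)}).
\label{eq:IW}
\end{equation}
Here $\boldsymbol\omega$ is the symplectic current and $\mathbf k_X$ is the linearized charge form. The form $\mathbf q_X$ is local, linear in $X$, and quadratic in $\gamma^{(1)}$. Let $Q_X(t)$ be the integral of the bracket over a sphere at $R\to\infty$, with signs such that $Q_{-\partial_\varphi}$ is the change in $J$. Then $Q_X'=-F_X$, where $F_X$ is the outward flux of the right side.

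The flux per unit $t$ is $R$ times a bilinear expression in coframe components. It therefore has a finite limit in which no further derivatives of $\alpha_\pm$ appear, since each would cost a factor $1/R$. Terms containing a confined harmonic vanish in this limit. A term mixing $\alpha_+$ with $\alpha_-$ would vary as $R^{\pm2i\delta}$, and is excluded by current conservation for constant $\alpha_\pm$. Antisymmetry, axisymmetry, and our normalization then give
\begin{equation}
F_X=-\im(\bar\alpha_+\mathcal L_X\alpha_+)+\im(\bar\alpha_-\mathcal L_X\alpha_-).
\label{eq:flux}
\end{equation}
The choice $X=-\partial_\varphi$ yields
\begin{equation}
J'=m\big(|\alpha_-|^2-|\alpha_+|^2\big).
\label{eq:J}
\end{equation}

To find $\zeta$, we fix a time $t_0$ and take $\xi_0=(t-t_0)^2$. At $t=t_0$, both $X_{\xi_0}$ and its derivative have components $O(1/R)$. The area of the sphere and the connection coefficients do not depend on $R$. Hence only the growing term in Eq.~\eqref{eq:growth} contributes to the charge, and
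\begin{equation}
Q_{\xi_0}(t_0)=-2C\zeta(t_0),
\label{eq:Q0}
\end{equation}
where the constant $C$ is the same for all solutions.

We evaluate $C$ on a stationary near-extremal Kerr solution with the same $J$ as the background. Its corotating time translation is a Killing vector, so $\zeta$ is a polynomial of degree at most two, with $\zeta'^2-2\zeta\zeta''=\kappa^2$. The charges are conserved, and the functions $\xi_0$ span all $\xi$. Equation~\eqref{eq:Q0} therefore implies
\begin{equation}
Q_\xi=C(\xi'\zeta'-\xi\zeta''-\xi''\zeta),\qquad Q_\zeta=C\kappa^2 .
\end{equation}
The vector $X_\zeta$ differs from the horizon generator by a multiple of $\partial_\varphi$, whose charge vanishes here. The first law then states that $Q_\zeta$ is $\kappa/8\pi$ times the area in excess of $8\pi J$. The Kerr area is
\begin{equation}
\mathcal A/8\pi=J+2\kappa M^3+O(\lambda^2M^2),
\label{eq:area}
\end{equation}
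so $C=2M^3$.

For a general solution, integrating the balance law from a fixed time $t_1$ gives
\begin{equation}
2C\zeta(t_0)=-Q_{\xi_0}(t_1)+\int_{t_1}^{t_0}F_{\xi_0}\,dt .
\label{eq:integrated}
\end{equation}
The first term is a quadratic polynomial in $t_0$. By Eqs.~\eqref{eq:weights} and \eqref{eq:flux}, each wave contributes $\mp(t-t_0)^2\im(\bar\alpha_\pm\alpha_\pm')+2\delta(t-t_0)|\alpha_\pm|^2$ to $F_{\xi_0}$. Three derivatives with respect to $t_0$ give
\begin{equation}
\begin{gathered}
2M^3\zeta'''=\mathcal S_--\mathcal S_+,\\
\mathcal S_\pm\equiv\im(\bar\alpha_\pm\alpha_\pm')\pm\delta\,(|\alpha_\pm|^2)' .
\end{gathered}
\label{eq:clock}
\end{equation}
For any linear solution in the throat, Eqs.~\eqref{eq:strain}, \eqref{eq:J}, and \eqref{eq:clock}, together with $u=\int dt/\zeta$, give the nonlinear waveform by quadratures.

As a check, define
\begin{equation}
E=M^3(\zeta'^2-2\zeta\zeta'')-\delta\,(|B_+|^2+|B_-|^2).
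\end{equation}
For a stationary black hole, $E=M^3\kappa^2$ is the mass above extremality. Equation~\eqref{eq:clock} implies
\begin{equation}
\frac{dE}{du}=\im(\bar B_+\partial_uB_+)-\im(\bar B_-\partial_uB_-).
\end{equation}
This is the flux at infinity of mass minus $\sqrt J$, at an order that we did not use in the derivation.

\section{Results}
\label{sec:results}

In this section we set $\rho=0$. We restore it in Sec.~\ref{sec:nonmode}.

\subsection{Ringdown to all orders}

Suppose a smooth wave packet of finite duration hits a Kerr black hole with surface gravity $\kappa_i$. Initially we can take $\zeta=-\kappa_it$, with $t<0$. The packet corresponds to an $\alpha_-$ supported in an interval $[t_1,t_2]$ on which $\zeta>0$. We show in Appendix~\ref{app:flux} that, whatever the amplitude,
\begin{equation}
\zeta(t)\le-\kappa_it .
\label{eq:bound}
\end{equation}
Thus $\zeta$ has a first zero $t_*\in(t_2,0]$, at which $u\to\infty$. The final surface gravity is $\kappa=-\zeta'(t_*)\ge0$, and the final mass above extremality is $M^3\kappa^2$. The packet therefore cannot overspin the black hole, in line with Ref.~\cite{SW}. We assume $\kappa>0$ from here on.

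By Eq.~\eqref{eq:kernel}, $\alpha_+$ is analytic at $t_*$. This is the only property that we use below, and it also holds for initial data made of finitely many quasinormal modes. We use a M\"obius transformation to set $t_*=0$ and $\zeta''(0)=0$, and define
\begin{equation}
z=-t,\quad y=\frac\zeta\kappa,\quad
a(z)=\sqrt{\frac{16\pi}{mM}}\,\kappa^h\alpha_+=\sum_{n\ge0}a_nz^n .
\end{equation}
The remaining freedom to rescale $z$ amounts to a shift of $u$. Once the packet has ended, the equations of Sec.~\ref{sec:methods} become
\begin{subequations}
\label{eq:main}
\begin{align}
H&=e^{-imu/2M}\,y^h\,a\,e^{-i\Theta},\\
y'''&=-g\big[\im(\bar aa')+\delta\,(|a|^2)'\big],\label{eq:y}\\
\Theta&=\frac{m^2g}2\int_0^z\frac{dz_1}{y(z_1)}\int_0^{z_1}|a(z_2)|^2dz_2,\label{eq:Theta}\\
w\equiv e^{-\kappa u}&=z\exp\int_0^z\Big(\frac1{y(z_1)}-\frac1{z_1}\Big)dz_1,\label{eq:w}
\end{align}
\end{subequations}
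with $y=z+O(z^3)$ and
\begin{equation}
g=\frac m{32\pi\lambda^2}.
\end{equation}
To obtain $\Theta$, we expanded $1/2\sqrt J\simeq1/2M-\Delta J/4M^3$, where $\Delta J$ is the angular momentum still to be radiated. In linear theory $g=0$ and $y=z=w$, so the $a_n$ are the amplitudes of the zero-damped modes~\cite{Yang},
\begin{equation}
\omega_n=\frac m{2M}-i\kappa(h+n).
\end{equation}

A product of $j+1$ such modes and $j$ conjugates has exactly the frequency of another mode in this family~\cite{Zhang}. One would thus expect terms $u^ke^{-i\omega_nu}$ with $k\ge1$ at every odd order. Our main result is that there are none. \emph{For any amplitude and any overtone content, the waveform \eqref{eq:main} is, after a finite time, the convergent sum}
\begin{equation}
\begin{gathered}
H=\sum_{n\ge0}A_ne^{-i\omega_nu},\\
A_n=\mathop{\rm Res}_{z=0}\Big[\frac{(y/w)^h\,a\,e^{-i\Theta}}{y\,w^n}\Big].
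\end{gathered}
\label{eq:sum}
\end{equation}

To show this, we extend $\bar a$ to complex $z$ as $\sum\bar a_nz^n$. The right side of Eq.~\eqref{eq:y} is analytic at $z=0$, so $y$ is analytic with a simple zero. The integrand in Eq.~\eqref{eq:w} is then analytic, and $w(z)$ has an analytic inverse near zero. The inner integral in Eq.~\eqref{eq:Theta} vanishes at $z_1=0$ and cancels the pole of $1/y$, so $\Theta$ is analytic. Hence $He^{i\omega_0u}=(y/w)^hae^{-i\Theta}$ is an analytic function of $w$. Its Taylor series is Eq.~\eqref{eq:sum}, where we used $dw/w=dz/y$ in Cauchy's formula.

Expanding Eqs.~\eqref{eq:main} shows that $A_n-a_n$ is a polynomial in $g$ and in the $a_k,\bar a_k$ with $k<n$. With
\begin{equation}
\beta\equiv\frac{m^2g}2|a_0|^2=\frac{|a_0|^2}{8\pi\lambda^2},
\end{equation}
the first amplitudes are $A_0=a_0$, $A_1=a_1-i\beta a_0$, and
\begin{align}
A_2={}&a_2-i\beta a_1-\tfrac12\beta^2a_0\nonumber\\
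&-\frac g4a_0\big[h\im(\bar a_0a_1)+(2h\delta+im^2)\re(\bar a_0a_1)\big].
\end{align}
The map from $a_n$ to $A_n$ is triangular, so it can be inverted term by term. The angular dependence remains the single harmonic $S(\theta)$. Higher multipoles and retrograde modes are not excited in this limit.

\subsection{Single modes}

For the fundamental mode, $a=a_0$. The source in Eq.~\eqref{eq:y} vanishes, as Zhang found at third order~\cite{Zhang}. Then $y=z=w$ and $\Theta=\beta w$, so
\begin{equation}
H=a_0e^{-i\omega_0u}\exp\big(-i\beta e^{-\kappa u}\big),\quad
\frac{A_n}{A_0}=\frac{(-i\beta)^n}{n!}.
\label{eq:fund}
\end{equation}
The damping is exactly exponential, and the whole effect is a chirp that populates every overtone.

For an overtone, $a=a_nz^n$ with $n\ge1$, the clock is driven. Let $N=2n+1$ and $c=\delta\,g|a_n|^2/[N(N+1)]$. Equations~\eqref{eq:main} integrate to
\begin{equation}
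\begin{gathered}
y=z(1-cz^N),\qquad w^N=\frac{z^N}{1-cz^N},\\
\Theta=\frac{m^2(N+1)}{2N\delta}\ln(1+cw^N).
\end{gathered}
\end{equation}
The waveform is therefore
\begin{equation}
\begin{gathered}
H=a_ne^{-i\omega_nu}\big(1+ce^{-N\kappa u}\big)^{-1+i\mu},\\
\mu=\frac{N+1}N\Big(\delta-\frac{m^2}{2\delta}\Big).
\end{gathered}
\label{eq:overtone}
\end{equation}
For $m=2$, its modulus is
\begin{equation}
|H|=2\lambda\sqrt{\frac{\pi N(N+1)}\delta}\;{\rm sech}\frac{N\kappa(u-u_p)}2,
\end{equation}
where $e^{N\kappa u_p}=c$. The peak strain is independent of $a_n$: a larger amplitude only delays the peak. The overtone sum is a binomial series, which converges after the peak and diverges before it. Neither property is visible at any finite perturbative order.

\subsection{The role of absorption}
\label{sec:absorption}

Equations~\eqref{eq:J} and \eqref{eq:clock} contain only the waves that cross the mouth of the throat. Consider adding confined modes with the same local amplitude, $\lambda^{1/2}$. Their absorption changes the horizon area by $O(\lambda M^2)$. For axisymmetric modes, Eq.~\eqref{eq:area} shows that the surface gravity inferred from the horizon then changes by a factor of order unity. Nevertheless, these modes do not appear in Eqs.~\eqref{eq:main}. \emph{For a given remnant and given $a(z)$, their absorption leaves the waveform unchanged.} Their energy already belongs to the throat before it crosses the horizon.

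We can also test a model driven by the horizon flux of the fundamental mode. Let $\Delta J_H$ and $\Delta\kappa_H$ be the changes that the horizon has yet to undergo. We label points of the horizon by the time $u$ at which an ingoing ray to them leaves the mouth. Appendix~\ref{app:flux} gives
\begin{equation}
\frac{\Delta J_H}{\Delta J}=\frac{m-\delta}{2\delta},\qquad
\frac{\Delta\kappa_H}\kappa=\frac{\delta^2-m^2+\frac14}{2m^2\delta}\,\beta w .
\label{eq:horizon}
\end{equation}
The horizon loses angular momentum, but only $1.2\%$ of the amount radiated.

Following the changing-frequency approach of Refs.~\cite{Redondo,May}, one would assign to the horizon the instantaneous frequency $\omega_0+m\Delta J_H/4M^3+ih\Delta\kappa_H$. Integrating the phase then gives
\begin{equation}
A_1/A_0\approx(-0.014+0.045i)\,\beta .
\end{equation}
Equation~\eqref{eq:fund} gives $-i\beta$, about twenty times larger. A different lookback time would rescale the model's value without changing its phase. Near extremality, the dominant effect comes from the angular momentum of the radiation that has yet to escape.

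\section{Nonmode content}
\label{sec:nonmode}

The nonmode component found in Ref.~\cite{May} has frequency close to $2\omega_0-\bar\omega_0$, which equals $\omega_1$ in our limit. Equation~\eqref{eq:sum} shows that this component, and all its analogs at higher order, merge with the overtones and leave no secular term. Reflection from the far zone spoils this slightly~\cite{Zhang}. We can compute by how much, again to all orders in the amplitude.

Define
\begin{equation}
\nu_0\equiv p+iq=-\frac{\rho\,r_0\,\kappa^{-2i\delta}}{\Gamma(2i\delta)},\qquad
\nu_n=\frac{(2h)_n}{n!}\nu_0,
\end{equation}
where $p$ and $q$ are real and $(2h)_n$ is the rising factorial. Equation~\eqref{eq:r0} gives $|\nu_0|=4.864\times10^{-6}$. Let $\hat\nu$ be the linear operator with $\hat\nu z^n=\nu_nz^n$. In Appendix~\ref{app:refl}, we show that to first order in $\rho$,
\begin{equation}
H=\sum_n\big(A_n-\kappa u\,\mathcal DA_n\big)e^{-i\omega_nu},
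\label{eq:secular}
\end{equation}
apart from constant $O(\rho)$ shifts of the amplitudes. Here $\mathcal DA_n$ is the variation of the polynomial $A_n$ in the direction
\begin{align}
\mathcal Da={}&\hat\nu\big[(y/z)^{-2i\delta}a\big]\nonumber\\
&-\frac g2(q+2\delta p)|a_0|^2\,(z^2a'+2hza).
\label{eq:flow}
\end{align}
The linear terms are the frequency shifts $-i\kappa\nu_n$. The nonlinear terms are the resonant drives, in every channel and at every order.

For example, the coefficient of $u\,e^{-i\omega_1u}$ is $-\kappa\nu_1A_1+K|A_0|^2A_0$, with
\begin{equation}
K=\kappa g\big[im^2(p+i\delta\nu_0)+h(q+2\delta p)\big].
\label{eq:K}
\end{equation}

\section{Discussion and Conclusion}
\label{sec:discussion}

\subsection{Summary of main results}

In the limit \eqref{eq:limit}, the ringdown of a Kerr black hole is given to all orders in the amplitude by Eqs.~\eqref{eq:main}. Up to a reflection of a few parts in a million, backreaction preserves the linear spectrum while changing the overtone amplitudes by order unity. A successful fit to linear overtones therefore does not show that such a ringdown is linear. The feedback comes from the radiation exchanged with the exterior, and cannot be inferred from the horizon's mass and spin alone.

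\subsection{Comparison to third-order calculations}

Equation~\eqref{eq:K} can be compared with Ref.~\cite{Zhang}. That work reports that the scaled cubic drive $(1-\chi^2)K/\kappa$ approaches a closed curve around the origin as $\chi\to1$, with modulus bounded below by $2.29\times10^{-6}$.

For $m=2$, we have $(1-\chi^2)g=1/4\pi$, and the bracket in Eq.~\eqref{eq:K} is
\begin{equation}
-3\delta p+\tfrac12q+i\big[(4-2\delta^2)p-5\delta q\big].
\end{equation}
As $\kappa$ decreases, the phase of $\nu_0$ winds, and this traces an ellipse with semiaxes $5.729|\nu_0|$ and $11.40|\nu_0|$. The minimum scaled drive is thus $2.217\times10^{-6}$ for spheroidal amplitudes. Reference~\cite{Zhang} uses spherical amplitudes. The harmonic $S$ has spherical components proportional to $(1,\,0.1867,\,0.0265,\ldots)$ for $\ell=2,3,4,\ldots$, so the conversion factor is $1.0356$. We obtain $2.296\times10^{-6}$, in agreement with the reported bound. This tests the constant $C$, both terms of $\mathcal S_+$, and the phase $\Theta$, with no adjustable parameter.

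\subsection{Limitations and directions for future work}

Our solutions of the reduced equations are exact for $\rho=0$. The reduction itself is a leading-order asymptotic expansion, and we have not proved error bounds for the full Einstein equations. It omits quadratic modes and other local interactions, which are suppressed by powers of $\lambda^{1/2}$, as well as late-time tails. At finite spin, these corrections can be much larger than the effect of $\rho$.

The results do not apply at $\chi\approx0.7$, where the third-order calculations~\cite{KY1,KY2,Zhang} remain the appropriate tool. We also do not predict how $A_1$ divides between a free overtone and a driven cubic tone at finite spin, since that division depends on their small detuning. Useful extensions would be the next order in $\lambda$, and data with recoil or precession. Equation~\eqref{eq:fund} could be tested with numerical relativity: at $\chi=0.99$, the value $\beta=1$ corresponds to $|a_0|\approx0.3$.

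\appendix

\section{Linear scattering coefficients}
\label{app:linear}

These results are standard~\cite{TP,Yang}, and we rederive them in our conventions. For time dependence $e^{-i\varpi t}$, the spin-$s$ Teukolsky function in the throat that is ingoing at the horizon is $R^{-s}W_{im+s,i\delta}(-2i\varpi/R)$. The outgoing far-zone solution at frequency $m/2M$ is $x^{-1-s}W_{im-s,i\delta}(-imx)$. For small argument, the Whittaker function behaves as
\begin{equation}
W_{k,i\delta}(Z)\simeq\sum_\pm\frac{\Gamma(\mp2i\delta)}{\Gamma(\frac12\mp i\delta-k)}Z^{1/2\pm i\delta}.
\end{equation}
The conserved flux is a Wronskian of the $s=2$ solution with the conjugate $s=-2$ solution~\cite{TP}. The ratio of the fluxes in the two power laws is therefore the modulus of the product of the coefficient ratios for $s=\pm2$. For integer $s$ and real $b$,
\begin{equation}
|\Gamma(\tfrac12+s+ib)\,\Gamma(\tfrac12-s+ib)|=\frac\pi{\cosh\pi b}.
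\end{equation}
In the throat, this gives the Fourier amplitudes
\begin{equation}
\hat\alpha_+=r_0(-i\varpi)^{-2i\delta}\hat\alpha_-,
\end{equation}
with $|r_0|$ as in Eq.~\eqref{eq:r0}. The inverse transform is Eq.~\eqref{eq:kernel}. In the far zone, the factor $|(-im)^{-2i\delta}|=e^{-\pi\delta}$ gives $|\rho|$.

For $\varpi\gtrless0$, the absorbed fraction is
\begin{equation}
\mathcal T=1-|r_0|^2e^{\mp2\pi\delta}
=\pm\frac{e^{\pm\pi(m-\delta)}\sinh2\pi\delta}{\cosh\pi(m+\delta)} .
\label{eq:T}
\end{equation}
For $\varpi<0$, this is $-1.38$, the known maximal superradiant amplification~\cite{TP}.

\section{Fluxes into the black hole}
\label{app:flux}

\subsection{Bound on $\zeta$}

For the scattering problem, Eq.~\eqref{eq:integrated} reads
\begin{equation}
\zeta(t_0)=-\kappa_it_0+\frac1{2C}\int_{-\infty}^{t_0}F_{\xi_0}\,dt .
\end{equation}
The isometry $t\mapsto1/(t_0-t)$ sends $t_0$ to $+\infty$ and turns $X_{\xi_0}$ into a time translation. With the weights in Eq.~\eqref{eq:weights}, it preserves Eq.~\eqref{eq:kernel}. The transformed amplitudes are smooth, vanish at early times, and decay as $1/t$. Parseval's identity then gives
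\begin{equation}
\int_{-\infty}^{t_0}F_{\xi_0}\,dt=-\int\frac{d\varpi}{2\pi}\,\varpi\,\mathcal T\,|\hat\alpha_-|^2 .
\end{equation}
Since $\varpi\mathcal T\ge0$ by Eq.~\eqref{eq:T}, Eq.~\eqref{eq:bound} follows.

\subsection{Horizon changes for the fundamental mode}

We use a frame in which the horizon is at $t=+\infty$. Regular coordinates on it are $V=t-1/R$ and $\varphi-\ln R$. Let $\eta_{AB}$ be the linear perturbation of the horizon metric. We define its complex amplitude $\eta(V)$ with the normalization $32\pi|\eta|^2=\oint\eta_{AB}\eta^{AB}d\mathcal A$. A wave of frequency $\varpi$ then carries angular momentum flux $m\varpi|\eta|^2$.

The dilatation $\xi=t$ acts on $\eta$ as $V\partial_V+im$. Scaling and causality therefore require
\begin{equation}
\hat\eta=c_H(-i\varpi)^{im-\bar h}\hat\alpha_- .
\end{equation}
Flux conservation, $\varpi|\hat\eta|^2=\mathcal T|\hat\alpha_-|^2$, fixes $|c_H|^2=\sinh2\pi\delta/\cosh\pi(m+\delta)$ for either sign of $\varpi$.

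If $\alpha_-$ is a unit impulse at $t=0$, the linear response at later times is
\begin{equation}
\alpha_+=\frac{r_0\,t^{-2h}}{\Gamma(2i\delta)},\qquad
\eta=\frac{c_HV^{-h-im}}{\Gamma(1-h-im)}.
\end{equation}
This $\alpha_+$ is the image of a constant under $t\mapsto-1/t$, so it is the fundamental mode, with $t=e^{\kappa u}$. Using $|\Gamma(2i\delta)|^2=\pi/(2\delta\sinh2\pi\delta)$, we find at $V=t$
\begin{equation}
|\eta|^2=\frac1{2\delta}\int_t^\infty|\alpha_+|^2dt'=\frac{\Delta J}{2m\delta}.
\end{equation}

With $V=e^{\kappa v}$, we have $\eta\propto e^{-ikv}$, where $k=\kappa(m-\delta-i/2)$ is the frequency in the frame of the horizon generators. The horizon evolves according to~\cite{HH,Poisson}
\begin{equation}
\frac{dJ_H}{dv}=m\re k\,|\eta|^2,\quad
\Big(\kappa-\frac d{dv}\Big)\frac{d\mathcal A}{dv}=8\pi|k\eta|^2 .
\end{equation}
Integration from $v$ to infinity gives
\begin{equation}
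\Delta J_H=m(m-\delta)|\eta|^2,\quad
\Delta\mathcal A=4\pi\big[(m-\delta)^2+\tfrac14\big]|\eta|^2 .
\end{equation}
Equation~\eqref{eq:area} and the relation $\beta w=m\Delta J/(4M^3\kappa)$ now give Eq.~\eqref{eq:horizon}.

\section{Secular terms from reflection}
\label{app:refl}

We again place the zero of $\zeta$ at $z=0$. After the incident packet has ended, $B_-=\rho B_+$, or
\begin{equation}
\alpha_-=\rho\,\kappa^{-2i\delta}z^{2h-1}(y/z)^{-2i\delta}\alpha_+ .
\end{equation}
This enters Eqs.~\eqref{eq:J} and \eqref{eq:clock} directly only at order $\rho^2$, but it enters Eq.~\eqref{eq:kernel} at order $\rho$. Times earlier than a small fixed $z_0$ contribute an analytic function. For the remainder, the substitution $z_1=z/\tau$ gives
\begin{align}
&\int_z^{z_0}(z_1-z)^{-2h}z_1^{2h-1+n}dz_1
=z^n\int_{z/z_0}^1\frac{(1-\tau)^{-2h}}{\tau^{n+1}}d\tau\nonumber\\
&\qquad=-\frac{(2h)_n}{n!}z^n\ln z+\text{analytic}.
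\end{align}
Up to analytic terms, $a$ thus changes by $\tilde a\ln z$, where $\tilde a=\hat\nu[(y/z)^{-2i\delta}a]$.

The bracket in Eq.~\eqref{eq:y} changes by $\ln z$ times its variation along $\tilde a$, plus a pole $(q+2\delta p)|a_0|^2/z$ and analytic terms. Since $(z^2\ln z)'''=2/z$, the function $y$ changes by $\tilde y\ln z$ plus analytic terms. Here $\tilde y$ solves the linearization of Eq.~\eqref{eq:y}, with
\begin{equation}
\tilde y=-\frac g2(q+2\delta p)|a_0|^2z^2+O(z^3).
\end{equation}
For analytic $f$, the integral $\int_0^zf\ln z_1\,dz_1$ differs from $\ln z\int_0^zf\,dz_1$ by an analytic function. Applying this to Eqs.~\eqref{eq:Theta} and \eqref{eq:w}, we find that the coefficient of $\ln z$ in $H$ is the variation of $H$ along $(\tilde a,\tilde y)$.

This variation violates our coordinate condition $y''(0)=0$. The M\"obius variation $(z^2a'+2hza,\ z^2y'-2zy)$ leaves $H(u)$ unchanged and changes $y''(0)$ by $-2$. Adding it with coefficient $-\frac g2(q+2\delta p)|a_0|^2$ restores the condition and gives Eq.~\eqref{eq:flow}. Finally, $\ln z$ differs from $-\kappa u$ by an analytic function of $w$, which yields Eq.~\eqref{eq:secular}.

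The lowest components of Eq.~\eqref{eq:flow} are $\mathcal Da_0=\nu_0a_0$ and $\mathcal Da_1=\nu_1a_1-hg(q+2\delta p)|a_0|^2a_0$. Together with $A_1=a_1-i\beta a_0$ and $\nu_1-\nu_0=-2i\delta\nu_0$, they give Eq.~\eqref{eq:K}.

\end{document}
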